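\documentclass{amsart}
\usepackage{amscd,amssymb,mathrsfs}

\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Convexity and the discrete model of $S^1$-homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blumberg proved that the category of $S^1$-spaces, with weak equivalences detected by all closed subgroups, is Quillen equivalent to a category $\sP$ of simplicial sets coupled to cyclic sets. We give a short proof. It rests on one explicit homotopy, obtained by applying a product-preserving functor to the straight-line homotopy of a simplex.
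\end{abstract}

\maketitle

\section{Introduction}

The realization of a cyclic set carries an action of the circle. Extending work of Dwyer, Hopkins, and Kan \cite{dhk}, Spali\'nski \cite{spalinski} showed that cyclic sets model everything about an $S^1$-space that is visible to the finite subgroups. They miss the $S^1$-fixed points, which in a realization always form a discrete set \cite{fg}. In answer to a question of Voevodsky, Blumberg \cite{blumberg} stored these fixed points in a separate simplicial set and proved that the resulting pairs model all of $S^1$-homotopy theory. Our purpose is to simplify the proof.

Write $|-|$ for the realization of both simplicial and cyclic sets, and $S$ and $S_c$ for the respective right adjoints. The realization of a simplicial set, in particular $\Delta^n=|\Delta[n]|$, has the trivial action. Let $\nabla$ be the colimit-preserving functor from simplicial sets to cyclic sets given by
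\[
\nabla A=\colim_{\Delta[n]\to A}S_c(\Delta^n).
\]
The counits $\epsilon:|S_c(\Delta^n)|\to\Delta^n$ induce on colimits a natural $S^1$-map $\zeta:|\nabla A|\to|A|$.

\begin{definition}
An object of $\sP$ is a triple $X=(A,B,u)$, with $A$ a simplicial set, $B$ a cyclic set, and $u:\nabla A\to B$ a cyclic map. A morphism $f:(A,B,u)\to(A',B',u')$ is a pair of maps $a:A\to A'$ and $b:B\to B'$ with $bu=u'\circ\nabla a$. It induces a map
\[
\hat f:\nabla A'\cup_{\nabla A}B\longrightarrow B'.
\]
\end{definition}

Simplicial sets have their usual model structure, and cyclic sets have that of Spali\'nski, recalled in Section~\ref{sec:models}.

\begin{theorem}[Blumberg]\label{model}
The category $\sP$ is a model category in which $f=(a,b)$ is
\begin{enumerate}
\item a weak equivalence if $a$ and $b$ are weak equivalences,
\item a fibration if $a$ and $b$ are fibrations,
\item a cofibration if $a$ and $\hat f$ are cofibrations.
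\end{enumerate}
\end{theorem}

\begin{definition}
For $X=(A,B,u)$ in $\sP$, let $LX$ be the pushout of $S^1$-spaces
\begin{equation}\label{L}
\begin{CD}
|\nabla A| @>{i=|u|}>> |B|\\
@V{\zeta}VV @VV{q}V\\
|A| @>{j}>> LX.
\end{CD}
\end{equation}
For an $S^1$-space $Y$, let $e:|S(Y^{S^1})|\to Y$ be evaluation, and put
\[
RY=(S(Y^{S^1}),S_c(Y),\xi),\qquad\text{where $\xi$ is adjoint to $e\zeta$.}
\]
\end{definition}

\begin{theorem}[Blumberg]\label{main}
Give $\Top^{S^1}$ the model structure whose weak equivalences and fibrations are detected on the fixed points of all closed subgroups. Then $L:\sP\rightleftarrows\Top^{S^1}:R$ is a Quillen equivalence.
\end{theorem}

The proof in \cite{blumberg}, which Balchin \cite{balchin} follows in treating other planar Lie groups, analyzes fixed point spaces cell by cell. It shows by a skeletal induction that $\zeta$ is a weak equivalence on the fixed points of each finite subgroup. It transfers this to $q$ by commuting fixed points with pushouts and using the properness of spaces. It controls the $S^1$-fixed points by computing the generating cofibrations of cyclic sets, following Spali\'nski's thesis.

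We replace these steps by the following observation. The functor $|S_c(-)|$ preserves products, so convex combinations in $\Delta^n$ induce a similar operation on $|S_c(\Delta^n)|$, naturally in $[n]$. For each finite subgroup, this gives a formula for an equivariant contraction of the fibers of $\zeta$, valid for all $A$ at once. A single use of the homotopy extension property then produces a homotopy inverse of $q$. As for the $S^1$-fixed points, no computation is needed, because $j$ is a cofibration for the family of finite subgroups.

From \cite{blumberg} we keep the use of Spali\'nski's theorem, the plan of studying $LX$ through $j$ and $q$, and the formal Reedy argument of Section~\ref{sec:reedy} (see also \cite[\S5.2]{hovey}). The devices we add are classical. Carrying an operation through realization by means of products goes back to Milnor \cite{milnor}. Our use of homotopy extension is a fiberwise form of the usual proof that collapsing a contractible subcomplex is a homotopy equivalence \cite[Proposition 0.17]{hatcher}.

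The remaining sections contain, in order:
\begin{enumerate}
\item the facts we quote about cyclic sets,
\item the facts we quote about model structures,
\item the contraction of the fibers of $\zeta$ and a consequence for pushouts,
\item the adjunction,
\item the proof of Theorem~\ref{main},
\item the proof of Theorem~\ref{model}.
\end{enumerate}

\section{A review of cyclic realization}

Spaces are compactly generated and weak Hausdorff. We identify $I=[0,1]$ with $\Delta^1$ and write $C_r\subset S^1$ for the subgroup of order $r$.

For a cyclic set $B$, the space $|B|$ is the realization of the underlying simplicial set, with a natural $S^1$-action. Its points are classes $[\sigma,x]$ with $\sigma\in B_m$ and $x\in\Delta^m$. Like simplicial realization, this functor preserves finite products.

The representable cyclic set $\Lambda[m]$ realizes to $S^1\times\Delta^m$. On the orbit space $\Delta^m$, the simplicial operators act as usual and the cyclic operator $\tau$ permutes the coordinates cyclically (\cite[\S2]{dhk}, \cite[\S3]{jones}). Hence, if $Z$ has trivial action, $S_c(Z)$ is the ordinary singular complex of $Z$, with $\tau$ acting by cyclic permutation of coordinates. The counit is $\epsilon[\sigma,x]=\sigma(x)$.

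The edgewise subdivision $\sd_rB$ has $n$-simplices $B_{r(n+1)-1}$. A map $\theta:[n]\to[m]$ acts through its $r$-fold concatenation $\theta^{\sqcup r}$, and a generator of $C_r$ acts on $n$-simplices as $\tau^{n+1}$. Put $\Phi_rB=(\sd_rB)^{C_r}$. By \cite[\S1]{bhm} there is a natural homeomorphism
\begin{equation}\label{fixed}
|\Phi_rB|\xrightarrow{\ \cong\ }|B|^{C_r},\qquad [\sigma,x]\longmapsto[\sigma,\delta x],
\end{equation}
where $\delta:\Delta^n\to\Delta^{r(n+1)-1}$ is given by $\delta x=(x/r,\dots,x/r)$.

\section{A review of the model structures}\label{sec:models}

\begin{theorem}[\cite{dk}, \cite{stephan}]\label{spaces}
Fix a family of closed subgroups of $S^1$. Then $\Top^{S^1}$ has a model structure in which $f$ is a weak equivalence (fibration) if $f^H$ is a weak equivalence (Serre fibration) for each $H$ in the family. The cofibrations are the retracts of relative cell complexes with cells $S^1/H\times D^n$, for $H$ in the family.
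\end{theorem}

For the family $\sF$ of finite subgroups we speak of $\sF$-equivalences and $\sF$-cofibrations.

\begin{remark}\label{cells}
An $\sF$-cofibration $U\to V$ has the following two properties.
\begin{enumerate}
\item It restricts to a homeomorphism $U^{S^1}\to V^{S^1}$.
\item Its mapping cylinder is an $S^1$-equivariant retract of $V\times I$. In particular, it has the $C_r$-equivariant homotopy extension property for every $r$.
\end{enumerate}
Indeed, both properties pass to retracts. For a relative cell complex, (1) holds because the map is a closed embedding and the open cells contain no $S^1$-fixed points, and (2) is the usual homotopy extension property.
\end{remark}

\begin{theorem}[Spali\'nski {\cite[Theorems 3.10 and 5.1]{spalinski}}]\label{spal}
Cyclic sets form a model category in which $b$ is a weak equivalence (fibration) if $\Phi_rb$ is a weak equivalence (Kan fibration) for every $r\geq1$. The pair $(|-|,S_c)$ is a Quillen equivalence with the model structure on $\Top^{S^1}$ given by $\sF$.
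\end{theorem}

\begin{remark}\label{allB}
For every cyclic set $B$, cofibrant or not, a map $B\to S_c(Y)$ is a weak equivalence exactly when its adjoint $|B|\to Y$ is an $\sF$-equivalence. To see this, note that $Y$ is fibrant, and precompose with a cofibrant replacement of $B$. The replacement map realizes to an $\sF$-equivalence by \eqref{fixed}.
\end{remark}

\section{The functor $\nabla$ and convexity}

The next lemma is the heart of the proof. In Dold's terminology \cite{dold}, it says that $\zeta$ is $C_r$-equivariantly shrinkable.

\begin{lemma}\label{shrink}
For every simplicial set $A$ and every $r\geq1$, there are a $C_r$-map $s:|A|\to|\nabla A|$ and a $C_r$-homotopy $h_t:|\nabla A|\to|\nabla A|$ such that
\[
\zeta s=\id,\qquad h_0=\id,\qquad h_1=s\zeta,\qquad \zeta h_t=\zeta.
\]
\end{lemma}

\begin{proof}
Write $MZ=|S_c(Z)|$. The map $\zeta$ is the colimit of the maps $\epsilon:M\Delta^n\to\Delta^n$ over the simplices of $A$, and $-\times I$ preserves colimits. So it is enough to construct $s$ and $h$ for these maps, naturally in $[n]$.

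Divide the coordinates of $\Delta^{r(n+1)-1}$ into $r$ consecutive blocks of length $n+1$, and let $p_n:\Delta^{r(n+1)-1}\to\Delta^n$ add up the blocks. Define
\[
s_n:\Delta^n\to M\Delta^n,\qquad s_n(x)=[p_n,\delta x].
\]
Then $\epsilon s_n=p_n\delta=\id$. Since $\tau^{n+1}$ permutes the blocks, it fixes the singular simplex $p_n$, so $s_n(x)$ is $C_r$-fixed by \eqref{fixed}. For $\theta:[n]\to[m]$, the map $\theta^{\sqcup r}_*$ applies the linear map $\theta_*$ to each block. Therefore
\[
[\theta_*p_n,\delta x]=[p_m\theta^{\sqcup r}_*,\delta x]=[p_m,\delta\theta_*x],
\]
which says that $s_n$ is natural.

Let $c:I\times\Delta^n\times\Delta^n\to\Delta^n$ be the map $c(t,x,y)=(1-t)x+ty$. It is natural in $[n]$, again because each $\theta_*$ is linear. Both $S_c$ and realization preserve finite products, so $c$ induces an $S^1$-map
\[
Mc:MI\times M\Delta^n\times M\Delta^n\longrightarrow M\Delta^n.
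\]
Define
\[
h_t(z)=Mc\bigl(s_1(t),\,z,\,s_n\epsilon z\bigr).
\]
This is natural in $[n]$. It is $C_r$-equivariant because $\epsilon$ is invariant and $s_1$ and $s_n$ take $C_r$-fixed values.

By naturality of $s$, the points $s_1(0)$ and $s_1(1)$ are the images in $MI$ of the one-point spaces $M\{0\}$ and $M\{1\}$. At $t=0$ and $t=1$ the map $c$ is the projection to $x$ and to $y$ respectively, and $M$ preserves projections. Hence $h_0=\id$ and $h_1=s_n\epsilon$. Finally, naturality of $\epsilon$ gives
\[
\epsilon h_t(z)=c(\epsilon s_1(t),\,\epsilon z,\,\epsilon s_n\epsilon z)=c(t,\epsilon z,\epsilon z)=\epsilon z.\qedhere
\]
\end{proof}

The following consequence is needed only for the existence of the model structure.

\begin{lemma}\label{push}
If $a:A\to A'$ is a trivial cofibration of simplicial sets, then for every map $\nabla A\to B$ the map $B\to\nabla A'\cup_{\nabla A}B$ is a weak equivalence.
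\end{lemma}

\begin{proof}
We first check that $\nabla$ preserves injections. In simplicial or cyclic sets, the union of subobjects $K_0,\dots,K_n$ is the coequalizer of
\[
\coprod_{\mu<\nu}K_\mu\cap K_\nu\rightrightarrows\coprod_\mu K_\mu.
\]
On faces of $\Delta[n]$, including the empty face, $\nabla$ agrees with $S_c|-|$ and so preserves inclusions and intersections. Taking the $K_\mu$ to be the facets, we find that $\nabla\partial\Delta[n]$ is the union of the $\nabla K_\mu$ inside $\nabla\Delta[n]$. Every injection of simplicial sets is a transfinite composite of pushouts of boundary inclusions, so $\nabla$ preserves all injections.

Thus $\Phi_r\nabla a$ is injective. It is also a weak equivalence, since by \eqref{fixed} and Lemma~\ref{shrink} the natural map $|\Phi_r\nabla A|\cong|\nabla A|^{C_r}\to|A|$ is a homotopy equivalence, and likewise for $A'$. Now $\Phi_r$ preserves pushouts along injections, because the pushout of $C_r$-sets $V\supset U\to W$ is the $C_r$-set $W\sqcup(V\setminus U)$. So $\Phi_r$ takes the map in the statement to a pushout of the trivial cofibration $\Phi_r\nabla a$.
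\end{proof}

\section{The adjunction between $L$ and $R$}

\begin{proposition}\label{adj}
The functor $L$ is left adjoint to $R$, and $R$ preserves fibrations and trivial fibrations. If $\varphi:LX\to Y$ corresponds to $(a,b):X\to RY$, then $a$ is adjoint to $\varphi j:|A|\to Y^{S^1}$ and $b$ is adjoint to $\varphi q:|B|\to Y$.
\end{proposition}

\begin{proof}
A map $LX\to Y$ is a pair of $S^1$-maps $\alpha:|A|\to Y$ and $\beta:|B|\to Y$ with $\alpha\zeta=\beta i$. Any $S^1$-map $\alpha$ lands in $Y^{S^1}$, so $\alpha=e|a|$ for a unique $a:A\to S(Y^{S^1})$. Let $b$ be adjoint to $\beta$. Then $bu$ is adjoint to $\beta i$, while $\xi\circ\nabla a$ is adjoint to
\[
e\,\zeta\,|\nabla a|=e\,|a|\,\zeta=\alpha\zeta.
\]
So $\alpha\zeta=\beta i$ exactly when $(a,b)$ is a morphism of $\sP$. The functors $S((-)^{S^1})$ and $S_c$ preserve fibrations and trivial fibrations, the latter by Theorem~\ref{spal}. Hence $R$ does too.
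\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{lemma}\label{key}
Let $X=(A,B,u)$ be cofibrant in $\sP$. In the square \eqref{L},
\begin{enumerate}
\item $j$ is a homeomorphism of $|A|$ onto $(LX)^{S^1}$, and
\item $q$ is a $C_r$-homotopy equivalence for every $r\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cofibrancy of $X$ means that $u$ is a cofibration. By Theorem~\ref{spal}, $i=|u|$ is an $\sF$-cofibration, and hence so is its pushout $j$. Remark~\ref{cells}(1) now gives (1).

For (2), take $s$ and $h$ from Lemma~\ref{shrink}. By Remark~\ref{cells}(2) there is a $C_r$-homotopy $k_t:|B|\to|B|$ with $k_0=\id$ and $k_ti=ih_t$. It satisfies
\[
k_1i=is\zeta\qquad\text{and}\qquad qk_ti=j\zeta h_t=j\zeta.
\]
The square \eqref{L} and its product with $I$ are pushouts of $C_r$-spaces. The two equations therefore define a $C_r$-map $g:LX\to|B|$ and a $C_r$-homotopy $\bar k_t:LX\to LX$ by
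\[
gq=k_1,\quad gj=is\qquad\text{and}\qquad \bar k_tq=qk_t,\quad \bar k_tj=j.
\]
Clearly $\bar k_0=\id$. Also $\bar k_1=qg$, since $qgq=qk_1$ and $qgj=qis=j\zeta s=j$. Thus $k$ is a homotopy from $\id$ to $gq$, and $\bar k$ is a homotopy from $\id$ to $qg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition~\ref{adj}, $(L,R)$ is a Quillen adjunction. Let $X$ be cofibrant, and let $\varphi:LX\to Y$ correspond to $(a,b):X\to RY$.

By Lemma~\ref{key}(1), $\varphi^{S^1}$ is a weak equivalence if and only if $\varphi j:|A|\to Y^{S^1}$ is one, that is, if and only if its adjoint $a$ is one. By Lemma~\ref{key}(2), $\varphi$ is an $\sF$-equivalence if and only if $\varphi q$ is one. By Remark~\ref{allB}, this holds if and only if $b$ is a weak equivalence. Every proper closed subgroup of $S^1$ is finite, so $\varphi$ is a weak equivalence if and only if $(a,b)$ is.
\end{proof}

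\section{Proof of Theorem \ref{model}}\label{sec:reedy}

Given Lemma~\ref{push}, the argument is formal.

\begin{proof}
Limits in $\sP$ are computed componentwise, and so are colimits because $\nabla$ preserves them. The two-out-of-three axiom holds componentwise. The retract axiom holds because $a$, $b$, and $\hat f$ depend functorially on $f=(a,b):(A,B,u)\to(A',B',u')$.

The map $b$ is the composite of $B\to\nabla A'\cup_{\nabla A}B$ and $\hat f$. So when $a$ is a trivial cofibration, Lemma~\ref{push} shows that $b$ is a weak equivalence exactly when $\hat f$ is. Hence $f$ is a trivial cofibration if and only if $a$ and $\hat f$ are. The remaining axioms can now be checked in the same way for the pair (cofibrations, trivial fibrations) and the pair (trivial cofibrations, fibrations). Fix either pair, and call its two classes left and right.

To factor $f$, first factor $a$ as a left map $A\to A''$ followed by a right map $A''\to A'$. Then factor the induced map $\nabla A''\cup_{\nabla A}B\to B'$ as a left map to some $B''$ followed by a right map. This factors $f$ through $(A'',B'',\nabla A''\to B'')$ as a left map followed by a right map.

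Finally, consider a lifting problem between a left map $f$ and a right map $(A_1,B_1,u_1)\to(A_2,B_2,u_2)$. Choose a lift $\lambda:A'\to A_1$ in the first component. The map $u_1\circ\nabla\lambda$ and the given map $B\to B_1$ agree on $\nabla A$, and so form the top arrow of a commutative square
\[
\begin{CD}
\nabla A'\cup_{\nabla A}B @>>> B_1\\
@V{\hat f}VV @VVV\\
B' @>>> B_2.
\end{CD}
\]
This square has a lift $\lambda':B'\to B_1$. It satisfies $\lambda'u'=u_1\circ\nabla\lambda$, so $(\lambda,\lambda')$ is a morphism of $\sP$ solving the original problem.
\end{proof}

\end{document}
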